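# The index of a conformal subnet below 5, without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Kawahigashi and Longo proved that the smallest Jones indices of inclusions of local conformal nets are $1,\ 2,\ 3,\ 4\cos^2(\pi/10),\ 4,\ 3+\sqrt3$. Their proof rests on the $ADE$ classification of subfactors and on Haagerup's list of principal graphs. We give a short proof that uses no graphs and no classification. We show that a non-integer index $D<5$ satisfies $(D-2)^2=L(D-1)$ with $L=1$ or $L=2$. This gives their theorem, and also shows that no index lies strictly between $3+\sqrt3$ and $5$.

## 1. Introduction

A *conformal net* here is a local Möbius covariant net of von Neumann algebras on $S^1$, with positive energy and a unique cyclic vacuum. We do not assume diffeomorphism covariance, strong additivity, the split property or rationality. The *index* of a covariant subnet $\mathcal A\subset\mathcal B$ is $[\mathcal B(I):\mathcal A(I)]$, which does not depend on the interval $I$.

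**Theorem.** The numbers in $[1,5]$ that occur as indices of inclusions of conformal nets are exactly
$$1,\quad 2,\quad 3,\quad \frac{5+\sqrt5}{2}=4\cos^2\frac{\pi}{10},\quad 4,\quad 3+\sqrt3,\quad 5 .$$

**Previous results.** The list up to $3+\sqrt3$ is the main theorem of Carpi, Kawahigashi and Longo [CKL]. They use $\alpha$-induction to obtain a condition on the dual principal graph. They then test this condition against two classifications: the $ADE$ classification below index $4$, and Haagerup's list [H] of possible graphs in the range $(4,3+\sqrt3)$.

Their second proof covers only indices below $4$. It also uses the quantum doubles of the $ADE$ subfactors and the classification of local extensions of $SU(2)_k$. I know of no earlier proof that avoids the classification of principal graphs. That classification has since been extended to index $5$ (see [JMS]), but we use no part of it.

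**What is new.** We replace the graph condition and both classifications by one identity between sectors, $\beta_+\beta_-=\ell\rho$. It follows from three inner product computations, and taking dimensions gives both irrational values at once. The only fact we use about small indices is Jones' theorem, and only below $5/2$. The same argument covers the interval $(3+\sqrt3,5)$, which is not treated in [CKL].

**What is borrowed.** The tool is still $\alpha$-induction [LR]. The lemma in Section 3 is known from [LR, X1, BE], and we include its proof. The idea of comparing the two inductions through their common, "ambichiral" sectors comes from [BE, BEK], following Ocneanu. The examples in Section 5 are the known ones, also used in [CKL]. No result of [CKL] is used.

## 2. Standard background

Let $\mathcal A\subset\mathcal B$ have finite index $D>1$, and put $N=\mathcal A(I)$ and $M=\mathcal B(I)$. These are type III factors, and $N'\cap M=\mathbb C$ [DLR, Corollary 2.7]. Let $\iota:N\to M$ be the inclusion map and $\bar\iota$ a conjugate. Put
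$$\theta=\bar\iota\iota\in\operatorname{End}(N),\qquad \gamma=\iota\bar\iota\in\operatorname{End}(M).$$

**Sectors** (see [L], [BE, I, §2.1]). We write $1$ for the identity sector, $\prec$ for containment, and $\langle\sigma,\tau\rangle=\dim\operatorname{Hom}(\sigma,\tau)$. This pairing extends to an inner product on real linear combinations of sectors, for which the irreducible sectors are orthonormal. Frobenius reciprocity reads
$$\langle\sigma\tau,\nu\rangle=\langle\tau,\bar\sigma\nu\rangle=\langle\sigma,\nu\bar\tau\rangle .$$
The dimension $d$, the square root of the minimal index, is additive and multiplicative. It is at least $1$, with equality only for isomorphisms. We have $d(\theta)=d(\gamma)=D$.

We use the following general facts.

**(J) Jones' theorem** [J, K]. A subfactor index smaller than $(3+\sqrt5)/2$ is $1$ or $2$. In particular, no sector has dimension strictly between $1$ and $\sqrt2$.

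**(B) Braiding** [LR, GL]. The endomorphism $\theta$ is the restriction of a covariant DHR endomorphism of $\mathcal A$. The full tensor subcategory $\mathcal C$ of $\operatorname{End}(N)$ generated by $\theta$, including summands, therefore carries two unitary braidings, related by $\varepsilon^-(\lambda,\mu)=\varepsilon^+(\mu,\lambda)^*$. Each of them satisfies
$$\varepsilon(\theta,\lambda\mu)=\lambda(\varepsilon(\theta,\mu))\,\varepsilon(\theta,\lambda),\qquad
\varepsilon(\theta,\mu)\,\theta(s)=s\,\varepsilon(\theta,\lambda)\quad\text{for } s\in\operatorname{Hom}(\lambda,\mu).$$
Strong additivity is not needed, because local and global intertwiners coincide for covariant endomorphisms of finite index [GL, Theorem 2.3].

**(L) Locality** [LR]. There is an isometry $v\in M$ with $va=\theta(a)v$ for all $a\in N$, such that each element of $M$ is uniquely of the form $av$ with $a\in N$. Locality of $\mathcal B$ gives
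$$\varepsilon^\pm(\theta,\theta)\,v^2=v^2 .$$

**(A) $\alpha$-induction** [LR], [BE, I, §3]. For each $\lambda\in\mathcal C$ and each sign, the formula
$$\alpha^\pm_\lambda(av)=\lambda(a)\,\varepsilon^\pm(\theta,\lambda)\,v\qquad(a\in N)$$
defines an endomorphism of $M$ that extends $\lambda$. Moreover $\alpha^\pm_{\lambda\mu}=\alpha^\pm_\lambda\alpha^\pm_\mu$. Which of the two inductions is labelled $+$ will not matter.

**(P) Permutation statistics** [DHR, L]. If $\varepsilon^+(\theta,\theta)^2=1$, then $d(\theta)$ is an integer.

We recall the reason for (P). For an irreducible $\lambda\prec\theta$, the braiding then represents the symmetric group $S_k$ in $\operatorname{Hom}(\lambda^k,\lambda^k)$. The statistics parameter is $\pm1/d(\lambda)$. According to its sign, the antisymmetrizer or the symmetrizer has normalized trace
$$\frac1{k!}\prod_{j=1}^{k-1}\Bigl(1-\frac{j}{d(\lambda)}\Bigr).$$
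This is nonnegative for all $k$ only if $d(\lambda)$ is an integer.

## 3. The two extensions of $\theta$

Put $\alpha_\pm=\alpha^\pm_\theta$, so that
$$\alpha_+\iota=\alpha_-\iota=\iota\theta=\gamma\iota. \tag{1}$$
Let $\mathcal E_\pm$ be the class of finite direct sums of summands of the powers $\alpha_\pm^k$, $k\ge0$. It is closed under products, sums and summands.

**Lemma.**

(a) If $\sigma,\tau$ both lie in $\mathcal E_+$, or both lie in $\mathcal E_-$, then $\operatorname{Hom}(\sigma\iota,\tau\iota)=\operatorname{Hom}(\sigma,\tau)$.

(b) $\alpha_\pm$ is self-conjugate. Hence $\mathcal E_\pm$ is closed under conjugation.

(c) If $\alpha_+\in\mathcal E_-$, then $D$ is an integer.

*Proof.* (a) The inclusion $\supset$ is clear. Fix a sign and omit it. By composing with the isometries that define summands and direct sums, we may assume that $\sigma=\alpha_\lambda$ and $\tau=\alpha_\mu$, where $\lambda,\mu$ are powers of $\theta$.

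Let $t\in\operatorname{Hom}(\iota\lambda,\iota\mu)$ and write $t=sv$ with $s\in N$. The uniqueness in (L) gives $s\in\operatorname{Hom}(\theta\lambda,\mu)$. By (B) and (L),
$$\alpha_\mu(v)\,t=\varepsilon(\theta,\mu)\theta(s)\,v^2
=s\,\theta(\varepsilon(\theta,\lambda))\,\varepsilon(\theta,\theta)\,v^2
=s\,\theta(\varepsilon(\theta,\lambda))\,v^2
=t\,\alpha_\lambda(v).$$
Since $M=Nv$, this shows $t\in\operatorname{Hom}(\alpha_\lambda,\alpha_\mu)$.

(b) The endomorphism $\theta$ is self-conjugate. By (a), a solution $r,\bar r\in\operatorname{Hom}(\mathrm{id}_N,\theta^2)$ of its conjugate equations lies in $\operatorname{Hom}(\mathrm{id}_M,\alpha_\pm^2)$. It solves the conjugate equations for $\alpha_\pm$, because $\alpha_\pm$ extends $\theta$.

(c) By (1) and (a), the unit of $M$ intertwines $\alpha_+$ and $\alpha_-$, so they are equal. Evaluating at $v$ gives $\varepsilon^+(\theta,\theta)=\varepsilon^-(\theta,\theta)=\varepsilon^+(\theta,\theta)^*$. Now apply (P). ∎

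By (a), $\sigma\iota$ is irreducible whenever $\sigma\in\mathcal E_\pm$ is. So (1) gives, for either sign:

$(*)$ *The irreducible summands of $\gamma\iota$ are the sectors $\sigma\iota$ with $\sigma\prec\alpha_\pm$ irreducible.*

## 4. The restriction on the index

Assume that **$D<5$ and $D$ is not an integer**. We show that $D$ is $(5+\sqrt5)/2$ or $3+\sqrt3$. From now on, equations between morphisms are equations between sectors.

### Step 1. There are irreducible sectors $\beta_\pm\prec\alpha_\pm$ such that
$$\beta_+\iota=\beta_-\iota,\qquad \beta_+\notin\mathcal E_-,\qquad \beta_-\notin\mathcal E_+ . \tag{2}$$

By part (c) of the Lemma, some irreducible $\beta_+\prec\alpha_+$ is not in $\mathcal E_-$. By $(*)$, we have $\beta_+\iota=\beta_-\iota$ for an irreducible $\beta_-\prec\alpha_-$. If $\beta_-$ were in $\mathcal E_+$, part (a) would give $\beta_+=\beta_-\in\mathcal E_-$, a contradiction.

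Put $y=d(\beta_+)=d(\beta_-)$.

### Step 2. $\gamma=1+\rho$ with $\rho$ irreducible.

The sector $\gamma$ contains $1$ exactly once. Let $\rho\ne1$ be an irreducible summand of $\gamma$. By reciprocity, $\iota\prec\rho\iota$.

Suppose that $\rho\iota=\iota$. Then $\rho$ is represented by a nontrivial automorphism of $M$ that fixes $N$ pointwise. Let $G$ be the group of all automorphisms of $M$ fixing $N$ pointwise. Its elements are pairwise inequivalent because $N'\cap M=\mathbb C$, and they are contained in $\gamma$ by reciprocity. Thus $G$ is finite and acts outerly, and
$$D=|G|\,[M^G:N],\qquad |G|\ge2 .$$
Then $[M^G:N]<5/2$, so $D$ is an integer by (J), a contradiction.

Hence $\rho\iota\prec\gamma\iota$ is reducible. By $(*)$, each of its summands has dimension at least $d(\iota)$, so $d(\rho)\ge2$. As $d(\gamma)<5$, there is only one such summand $\rho$, counted with multiplicity. This proves Step 2.

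Since $\iota\bar\iota=1+\rho$, reciprocity gives, for all sectors $\sigma,\tau$ of $M$,
$$\langle\sigma,\tau\rho\rangle=\langle\sigma\iota,\tau\iota\rangle-\langle\sigma,\tau\rangle. \tag{3}$$

### Step 3. $\alpha_\pm=1+1+\beta_\pm$.

By part (a) of the Lemma and (1),
$$\langle\alpha_\pm,1\rangle=\langle\gamma\iota,\iota\rangle=\langle\gamma,\gamma\rangle=2 .$$
Since $\beta_\pm\neq1$ by (2), we get $1+1+\beta_\pm\prec\alpha_\pm$.

By (2) and (3), $\langle\beta_-,\beta_+\rho\rangle=1$. Thus $\rho\prec\bar\beta_+\beta_-$, and so $D-1\le y^2$.

By (1), $d(\alpha_\pm)=D$. If $\alpha_+$ or $\alpha_-$ had a further summand, we would have $D\ge y+3$. Then $y^2\ge y+2$, so $y\ge2$ and $D\ge5$, a contradiction. This proves Step 3.

Step 3, part (b) of the Lemma and (1) now give
$$y=D-2,\qquad \bar\beta_\pm=\beta_\pm,\qquad \rho\iota=(1+\beta_\pm)\iota . \tag{4}$$

### Step 4. The identity $\beta_+\beta_-=\ell\rho$.

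Let $\ell_\pm$ be the sum, with multiplicities, of the irreducible summands of $\beta_\pm^2$ that lie in $\mathcal E_+\cap\mathcal E_-$. It contains $1$. Statements (2)–(4) are symmetric in the two signs, so we may assume that $\langle\ell_-,\ell_-\rangle\le\langle\ell_+,\ell_+\rangle$. Put
$$\ell=\ell_+,\qquad q=\langle\ell,\ell\rangle=\langle\beta_+^2,\ell\rangle .$$
We compute three inner products.

First, a common summand of $\beta_+^2$ and $\beta_-^2$ lies in $\mathcal E_+\cap\mathcal E_-$. By reciprocity and the Cauchy–Schwarz inequality,
$$\langle\beta_+\beta_-,\beta_+\beta_-\rangle=\langle\beta_+^2,\beta_-^2\rangle=\langle\ell_+,\ell_-\rangle\le q .$$

Second, by (3) and $\beta_-\iota=\beta_+\iota$,
$$\langle\beta_+\beta_-,\ell\rho\rangle=\langle\beta_+^2\iota,\ell\iota\rangle-\langle\beta_-,\beta_+\ell\rangle=q .$$
Here the first term is $q$ by part (a) of the Lemma. The second vanishes because $\beta_+\ell\in\mathcal E_+$ and $\beta_-\notin\mathcal E_+$.

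Third, by (3), (4) and part (a) of the Lemma,
$$\langle\ell\rho,\ell\rho\rangle\le\langle\ell\rho\iota,\ell\iota\rangle=\langle\ell(1+\beta_+),\ell\rangle=q+\langle\beta_+,\bar\ell\ell\rangle=q .$$
The last equality holds because $\bar\ell\ell\in\mathcal E_-$ and $\beta_+\notin\mathcal E_-$.

Therefore $\|\beta_+\beta_--\ell\rho\|^2\le q-2q+q=0$, that is,
$$\beta_+\beta_-=\ell\rho .$$

### Conclusion.

Taking dimensions gives
$$(D-2)^2=d(\ell)\,(D-1).$$
By (4), $3\le D<5$. The function $(D-2)^2/(D-1)$ is increasing on $[3,5]$, so $d(\ell)<9/4<1+\sqrt2$. Since $1\prec\ell$, (J) shows that $\ell$ is either $1$ or the sum of $1$ and an automorphism.

- If $d(\ell)=1$, then $D^2-5D+5=0$, so $D=\dfrac{5+\sqrt5}2$.
- If $d(\ell)=2$, then $D^2-6D+6=0$, so $D=3+\sqrt3$.

Thus every index in $[1,5]$ is on the list in the Theorem.

## 5. The values occur

We quote the known examples.

**Integers.** Let $\mathcal F$ be a nontrivial conformal net and $n\ge1$. The fixed point subnet of $\mathcal F^{\otimes n}$ under cyclic permutation of the factors has index $n$.

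**The value $(5+\sqrt5)/2$.** Take the coset inclusion
$$SU(2)_3\otimes\mathrm{Vir}_{7/10}\subset SU(2)_2\otimes SU(2)_1$$
(see [R, X2]). Here $\theta$ is the sum of the vacuum sector and the sector $(\text{spin }1)\otimes(h=3/5)$. Both tensor factors have dimension $\varphi=(1+\sqrt5)/2$. So the index is $1+\varphi^2=(5+\sqrt5)/2$.

**The value $3+\sqrt3$.** Take the conformal inclusion $SU(2)_{10}\subset SO(5)_1$ (see [X1]). Here $\theta$ is the sum of the sectors of spin $0$ and spin $3$. So the index is
$$1+\frac{\sin(7\pi/12)}{\sin(\pi/12)}=3+\sqrt3 .$$

This completes the proof of the Theorem. ∎

**Remark.** Statements (A) and (P) hold for any braided subfactor (see [BEK] for (A)). Hence the restriction proved in Section 4 holds for every irreducible type III subfactor of finite index with a braiding as in (B) that satisfies (L), whether or not it comes from a net.
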